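# Optimal assortment auctions: Bayesian incentives, nested logit, and the value of randomization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ma showed that when buyers rank fixed-price products according to Markov chains, a virtual welfare maximizer is revenue-optimal among deterministic dominant-strategy auctions. We show that such an auction is optimal among all randomized, Bayesian incentive-compatible auctions. We also extend optimality and polynomial-time computability to a larger class of models, which includes nested logit on trees of any depth. For general nested logit, optimality is new even with one buyer. For arbitrary distributions on $n$ products, we show that the worst-case ratio between the two kinds of auction is $\Theta(n/\log n)$ in multi-unit environments.

## 1. Introduction

### 1.1 Setting

The products $N=\{1,\dots,n\}$ have fixed prices $r_j\ge0$. A *list* $\ell$ is a sequence of distinct products: those a buyer prefers to buying nothing, best first. We also write $\ell$ for its underlying set. A *model* is a distribution over lists. When offered an *assortment* $S\subseteq N$, the buyer takes the first product of $S$ on her list, if there is one. The *choice probability* $x_j(S)$ is the probability that she takes $j$.

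There are $m$ buyers with independent lists $\ell_i\sim P_i$, and a nonempty downward-closed family $\mathcal F$ of sets of buyers. A mechanism maps reports to a possibly random allocation. Each buyer gets nothing or buys one product from her reported list, and the set of winners must lie in $\mathcal F$.

Let $y_{ij}(\ell)$ be the probability that buyer $i$ gets $j$ when she reports $\ell$ and the others are truthful. The mechanism is *Bayesian incentive-compatible* (BIC) if

$$\sum_{j\in A}y_{ij}(\ell)\ \ge\ \sum_{j\in A}y_{ij}(\ell')\qquad\text{for all } i,\ell,\ell' \text{ and every prefix } A \text{ of } \ell. \tag{1}$$

This is the standard ordinal notion: truth-telling maximizes expected utility for every utility function consistent with the list.

Write $\mathrm{OPT}_{\rm BIC}$ for the best expected revenue of a BIC mechanism. Write $\mathrm{OPT}_{\rm det}$ for that of a deterministic, dominant-strategy incentive-compatible (DSIC) mechanism. Clearly $\mathrm{OPT}_{\rm det}\le \mathrm{OPT}_{\rm BIC}$.

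### 1.2 Previous results

**Many buyers.** Ma [1] proved that for Markov chain models, $\mathrm{OPT}_{\rm det}$ is attained by an efficiently computable virtual welfare maximizer. He also showed that this structure fails for general models.

**One buyer.** Ma [2] proved that an assortment is optimal among randomized mechanisms under a sufficient condition. It covers Markov chains, their mixtures with singleton lists, an elimination-by-aspects model, and special cases of nested logit with few products. That paper also:

- shows that nested logit is not in general a Markov chain model;
- shows that the gain from randomization is unbounded for general models, with incentive constraints imposed on the support of the prior;
- formulates a multi-buyer extension;
- leaves open the computation of an optimal assortment for a Markov chain mixed with singletons.

**Assortment optimization.** Polynomial-time algorithms are known for nested logit [3, 4] and for multinomial logit mixed with singletons [5].

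To my knowledge, [1] and [2] are the strongest previous optimality results in this setting.

### 1.3 New results

An *up-set* is a family $U\subseteq 2^N\setminus\{\emptyset\}$, possibly empty, that is closed under supersets. The *rule* $U$ scans a list and sells the first product at which the set scanned so far belongs to $U$. Let $x_j(U)$ be the probability that it sells $j$.

Offering $S$ is the rule $\langle S\rangle=\{H:H\cap S\ne\emptyset\}$. Other rules need not be truthful and serve only as a relaxation. Call a model **tight** if

$$\max_U\ r\cdot x(U)=\max_S\ r\cdot x(S)\qquad\text{for all } r\ge 0 .$$

The left side equals Ma's single-buyer relaxation $\mathrm{OPT}^f$ [2]. Our first theorem shows that this single-buyer property settles the multi-buyer problem.

**Theorem 1.** *To each model and price vector one can associate a virtual value $V(\ell)\ge0$, depending only on the set $\ell$, with the following properties.*

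*(a) For arbitrary models $P_1,\dots,P_m$ and every $\mathcal F$,*

$$\mathrm{OPT}_{\rm BIC}\ \le\ \mathbb E\Big[\max_{W\in\mathcal F}\sum_{i\in W}V_i(\ell_i)\Big]. \tag{2}$$

*This holds even if (1) is imposed only between lists in the support of $P_i$.*

*(b) If all the models are tight, a deterministic DSIC virtual welfare maximizer attains (2). It offers each buyer a member of a fixed chain of at most $n+1$ assortments. Her chain and virtual values can be computed with $O(n)$ single-buyer assortment optimizations.*

*(c) If a model is not tight, then for some prices no deterministic DSIC mechanism attains (2), even with one buyer.*

The optimality results of [2] are proved through this relaxation, so (b) also applies to the models treated there. No proof below relies on that fact.

We build new tight models with two operations. In both, lists are concatenated and only the first occurrence of each product is kept.

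**Markov composition.** Take models $P_1,\dots,P_p$ on disjoint product sets. Run a Markov chain on $\{1,\dots,p\}$ with substochastic initial vector $\lambda$ and substochastic transition matrix $\rho$ of spectral radius less than one. Missing probability means exit. At each visit to state $a$, append a fresh list drawn from $P_a$. Markov chain models are the case in which each $P_a$ is a fixed one-product list.

**Renewal repetition.** Concatenate $L$ independent lists from one model, where $L\in\{1,2,\dots,\infty\}$ is independent of the lists. The tails $d_k=\Pr(L>k)$ must form a renewal sequence:

$$d_k=\sum_{i=1}^k c_i\,d_{k-i}\quad(k\ge1),\qquad\text{with all } c_i\ge0. \tag{3}$$

This holds whenever the quitting probability $\Pr(L=k\mid L\ge k)$ is nonincreasing in $k$ (Section 4.3). Write $D(z)=\sum_{k\ge0}d_kz^k$.

Let $\mathcal C$ be the smallest class of models that contains all mixtures of a Markov chain model with singleton lists, is closed under both operations, and is closed under passing to a model with the same choice probabilities.

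**Theorem 2.** *Both operations preserve tightness. Every model in $\mathcal C$ is tight, and its chain and virtual values can be computed in time polynomial in the size of its construction. The class $\mathcal C$ contains every nested logit model, on a tree of any depth, with dissimilarity parameters in $(0,1]$.*

Time counts arithmetic operations, comparisons and evaluations of the functions $D$. For nested logit these evaluations are real powers. As in [1], running the auction also requires maximizing a weight over $\mathcal F$.

Theorems 1 and 2 thus strengthen the main theorem of [1] in both the benchmark and the class of models. With one buyer, they remove the restriction on the size of nested logit models in [2] and answer the algorithmic question raised there.

Finally, we determine how much can be lost without a distributional assumption.

**Theorem 3.** *Fix $m,b\ge1$ and $n\ge2$, and let $\mathcal F=\{W:|W|\le b\}$. Suppose, as in [1], that every list may be reported. Over all models and prices with $\mathrm{OPT}_{\rm det}>0$,*

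$$\frac{n}{24\lceil\log_2(n+1)\rceil}\ \le\ \sup\frac{\mathrm{OPT}_{\rm BIC}}{\mathrm{OPT}_{\rm det}}\ \le\ \frac{16n}{\ln n}+\sqrt n+1 .$$

## 2. Preliminaries

Fix a model. For a rule $U$ and a real number $w$, put

$$R(U)=r\cdot x(U),\qquad Q(U)=\sum_jx_j(U)=\Pr(\ell\in U),\qquad R_w(U)=R(U)-wQ(U).$$

We write $R(S)$ for $R(\langle S\rangle)$, and similarly for $Q$ and $R_w$. For a set function $f$, write $f(j\mid H)=f(H\cup\{j\})-f(H)$.

For $j\in\ell$, let $H_j(\ell)$ be the set of products preceding $j$. Put $\beta_j(H)=\Pr(j\in\ell,\ H_j(\ell)=H)$. Then

$$x_j(U)=\sum_{H\subseteq N\setminus\{j\}}\beta_j(H)\,\big(\mathbf 1_U(H\cup\{j\})-\mathbf 1_U(H)\big). \tag{4}$$

**Lemma 4.**

*(a) The vectors $x(U)$, and hence tightness, depend only on the choice probabilities.*

*(b) We have $x(U)+x(U')=x(U\cup U')+x(U\cap U')$. Consequently, if $U^*$ maximizes $R_w$ over up-sets, then*

$$R_w(U\cup U^*)\ge R_w(U)\qquad\text{for every up-set } U. \tag{5}$$

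*(c) Let $p\in\mathbb R^N$ have positive part $p^+$. Then $\max_S p\cdot x(S)=\max_S p^+\cdot x(S)$. A maximizer for $p$ is obtained from one for $p^+$ by deleting the products with $p_j\le0$.*

*(d) In a tight model, every $x(U)$ lies in $\operatorname{conv}\{x(S):S\subseteq N\}$.*

*Proof.* (a) For $j\in S$ we have $x_j(S)=\sum_{H\subseteq N\setminus S}\beta_j(H)$. Möbius inversion recovers $\beta_j$; these are the Block–Marschak polynomials [6]. Now use (4).

(b) Formula (4) is linear in $\mathbf 1_U$, which gives the identity. It follows that
$$R_w(U\cup U^*)-R_w(U)=R_w(U^*)-R_w(U\cap U^*)\ge0.$$

(c) Deleting products cannot lower the choice probabilities of those that remain. Hence
$$p\cdot x(S)\le p^+\cdot x(S)\le p\cdot x(S\cap\{j:p_j>0\}).$$

(d) Tightness and (c) give $p\cdot x(U)\le p^+\cdot x(U)\le\max_S p\cdot x(S)$ for every real $p$. Apply the separating hyperplane theorem. ∎

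The next lemma is the set-function description of [2], applied to interim allocations.

**Lemma 5.** *Fix a buyer in a BIC mechanism and omit her index. There is a nondecreasing $f:2^N\to[0,1]$ with $f(\emptyset)=0$ such that $y_j(\ell)=f(j\mid H_j(\ell))$ for all $j\in\ell$. If (1) is imposed only on the support, this holds for lists in the support. If (1) is imposed on all lists, then $f$ is submodular.*

*Proof.* Let $f(A)=\max_{\ell'}\sum_{j\in A}y_j(\ell')$, with the maximum over the lists on which (1) is imposed. By (1), $\sum_{j\in A}y_j(\ell)=f(A)$ for each prefix $A$ of such a list $\ell$. Subtracting consecutive prefixes gives the formula.

For submodularity, take $A\subseteq B$ and $j\notin B$. Consider a list consisting of $A$, then $B\setminus A$, then $j$. It receives a product of $A\cup\{j\}$ with probability $f(A)+f(j\mid B)$. By definition this is at most $f(A\cup\{j\})$, so $f(j\mid B)\le f(j\mid A)$. ∎

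## 3. Proof of Theorem 1

Virtual values will be slopes of a revenue curve, as in [1, 7, 8]. The difference is that we compute the curve over the lattice of up-sets, where (5) is available. The nesting argument is in the style of Topkis [9].

### 3.1 Virtual values

For $w\ge0$, let $\Phi(w)=\max_U R_w(U)$. This function is convex and piecewise linear, and it vanishes for $w\ge\max_jr_j$. Let $v_1>\dots>v_K$ be its breakpoints in $(0,\infty)$, where possibly $K=0$. Set $v_{K+1}=0$, and define the intervals

$$I_0=[v_1,\infty),\qquad I_k=[v_{k+1},v_k]\quad(1\le k\le K).$$

Choose an up-set $A_k$ that maximizes $R_w$ throughout $I_k$, with $A_0=\emptyset$. Put $U_k=A_0\cup\dots\cup A_k$, and define

$$V(\ell)=\begin{cases}v_k,&\ell\in U_k\setminus U_{k-1},\\ 0,&\ell\notin U_K.\end{cases}$$

**Lemma 6.** *Each $U_k$ maximizes $R_w$ throughout $I_k$. Moreover, for every up-set $U$,*

$$R(U)\le\mathbb E\big[V(\ell)\mathbf 1_U(\ell)\big], \tag{6}$$

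*with equality for $U=U_0,\dots,U_K$.*

*Proof.* The first claim holds for $k=0$. If it holds for $k-1$, then $U_{k-1}$ is optimal at $v_k$, so (5) gives $R_{v_k}(U_k)\ge R_{v_k}(A_k)$. Also $Q(U_k)\ge Q(A_k)$. Hence $R_w(U_k)\ge R_w(A_k)$ for all $w\le v_k$, which proves the claim for $k$.

Both $U_{k-1}$ and $U_k$ are optimal at $v_k$, so

$$R(U_k)-R(U_{k-1})=v_k\Pr(\ell\in U_k\setminus U_{k-1}).$$

Summing gives equality in (6) for each $U_k$. In particular, $\Phi(0)=R(U_K)=\mathbb E V$.

For an arbitrary $U$, apply (5) at $w=v_k$ to the up-set $U\cup U_{k-1}$ and the maximizer $U_k$:

$$R(U\cup U_k)-R(U\cup U_{k-1})\ \ge\ v_k\Pr(\ell\in U_k\setminus U_{k-1},\ \ell\notin U).$$

Summing over $k$ gives

$$R(U)+\mathbb E\big[V(\ell)\mathbf 1\{\ell\notin U\}\big]\le R(U\cup U_K)\le\Phi(0)=\mathbb EV,$$

which is (6). ∎

### 3.2 Part (a)

Fix a BIC mechanism and a buyer, and take $f$ from Lemma 5. For $\theta\in[0,1)$, the family $U^\theta=\{H:f(H)>\theta\}$ is an up-set, and $f=\int_0^1\mathbf 1_{U^\theta}\,d\theta$. By Lemma 5, (4) and (6), her expected payment is

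$$\int_0^1R(U^\theta)\,d\theta\ \le\ \mathbb E[V(\ell)f(\ell)].$$

Now $f(\ell)=\sum_{j\in\ell}y_j(\ell)$ is her probability of winning given $\ell$. Summing over buyers, the expected revenue is at most the expected sum of the winners' virtual values. The set of winners always lies in $\mathcal F$, so (2) follows.

### 3.3 Part (b)

In a tight model, Lemma 4(d) lets us choose $A_k=\langle T_k\rangle$ for assortments $T_k$, with $T_0=\emptyset$. Then $U_k=\langle S_k\rangle$, where $S_k=T_0\cup\dots\cup T_k$. The slopes $-Q(S_k)$ of $\Phi$ are distinct, so

$$\emptyset=S_0\subsetneq S_1\subsetneq\dots\subsetneq S_K,\qquad K\le n .$$

We call these sets, together with the numbers $v_k$, $R(S_k)$ and $Q(S_k)$, the *chain* of the model. For $k\ge1$, a list meets $S_k$ exactly when $V(\ell)\ge v_k$.

**The auction.** Fix a linear order on $\mathcal F$.

1. Among feasible sets of buyers with positive virtual values, let $W$ be the first that maximizes total virtual value.
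2. Given the other reports, let $k_i$ be the largest $k\ge1$ such that buyer $i$ would belong to $W$ if her virtual value were $v_{i,k}$. Set $k_i=0$ if there is no such $k$.
3. Offer buyer $i$ the assortment $S_{i,k_i}$.

A buyer's assortment does not depend on her report, so the auction is DSIC.

Raising the virtual value of a member $i$ of $W$ adds the same amount to every set containing $i$, so it leaves $W$ unchanged. Hence $i\in W$ if and only if $k_i\ge1$ and $V_i(\ell_i)\ge v_{i,k_i}$. This holds if and only if she buys. The winners are therefore exactly $W$, and the auction is feasible on every profile.

Condition on the other reports. By independence and the equality case of (6), buyer $i$'s expected payment equals the conditional expectation of $V_i(\ell_i)\mathbf 1\{i\in W\}$. Since $\mathcal F$ is downward closed, $W$ maximizes total virtual value over all of $\mathcal F$. So the revenue equals the right side of (2).

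**Computation.** An *oracle* takes $w\ge0$ and returns an assortment $S$ maximizing $R_w$, together with $R(S)$ and $Q(S)$. It thus returns a supporting line of $\Phi$ at $w$.

The method of Eisner and Severance [10] recovers a convex piecewise-linear function with $s$ pieces from $O(s)$ supporting-line queries, by querying at the intersections of adjacent known lines. Here $s\le n+1$. This yields the $T_k$ and hence the chain. Note that $S_k$ and $T_k$ define the same line, so they have the same $R$ and $Q$.

### 3.4 Part (c)

With one buyer who may always be served, the right side of (2) is $\mathbb EV=\max_UR(U)$. A deterministic DSIC mechanism for one buyer is an assortment, namely the set of products she can obtain by some report. If the model is not tight, every assortment earns less than $\max_UR(U)$ for some prices. ∎

## 4. Proof of Theorem 2

Throughout this section, $r\ge0$ and $w\ge0$.

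### 4.1 Markov composition

**Lemma 7.** *A Markov composition of tight models is tight. Given the chains of its components, it has a polynomial-time oracle.*

*Proof.* Let component $a$ have product set $N_a$ and functions $R_{a,w}$, $Q_a$ and $\Phi_a$. For $u\in\mathbb R^p_{\ge0}$, define

$$(Tu)_a=\max_U\big\{R_{a,w}(U)+(1-Q_a(U))(\rho u)_a\big\}=(\rho u)_a+\Phi_a\big(w+(\rho u)_a\big),$$

where $U$ ranges over up-sets on $N_a$. The maximum is attained by a member of the chain of $P_a$.

For an assortment $S$, let $T_S$ be the affine map obtained by using $\langle S\cap N_a\rangle$ in coordinate $a$. It is monotone, and its linear part has spectral radius less than one. Its iterates therefore converge to its unique fixed point $u^S$. Conditioning on the first visit gives $R_w(S)=\lambda\cdot u^S$. Similar linear systems give $R(S)$ and $Q(S)$.

*Finding a fixed point of $T$.* We use policy iteration, starting from $u^0=0$. Given $u^t$, choose in each component the smallest chain member that is optimal at $w+(\rho u^t)_a$. Let $S^t$ be the union of these sets, and put $u^{t+1}=u^{S^t}$.

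We have $T_{S^t}u^t=Tu^t\ge u^t$. For $t=0$ this holds because $\Phi_a\ge0$. For $t\ge1$ it holds because $Tu^t\ge T_{S^{t-1}}u^t=u^t$. Iterating $T_{S^t}$ then gives $u^{t+1}\ge u^t$.

The thresholds $w+(\rho u^t)_a$ therefore never decrease, so the sets $S^t$ never grow. Hence $S^t=S^{t-1}$ for some $t\le n+1$. For this $t$, the vector $u=u^t$ and the assortment $S=S^t$ satisfy $Tu=u$ and $R_w(S)=\lambda\cdot u$.

*No rule does better.* Run any rule $U$ on the composed list, and count a sale of $j$ as a reward of $r_j-w$. Define $Z_t$ as follows. If a sale occurs in the first $t$ visits, $Z_t$ is its reward. Otherwise $Z_t=u_a$ if the next visit is to $a$, and $Z_t=0$ if there is no next visit.

Suppose the set of products seen so far is $H\notin U$ and the next visit is to $a$. On the next list, the rule acts as the up-set $\{G\subseteq N_a:G\cup H\in U\}$. So the conditional expectation of $Z_{t+1}$ is at most $(Tu)_a=u_a$.

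Thus $(Z_t)$ is a bounded supermartingale that converges to the reward. This gives $R_w(U)\le\lambda\cdot u=R_w(S)$. Taking $w=0$ proves tightness. ∎

A fixed one-product list is tight, so Lemma 7 covers all Markov chain models.

### 4.2 Renewal repetition

Put $C(z)=\sum_{i\ge1}c_iz^i$. By (3), $0\le c_i\le d_i\le1$, and

$$D(z)=\frac1{1-C(z)}\qquad(0\le z<1).$$

Use hats for quantities in the repeated model. Summing over the draw in which the purchase occurs gives

$$\hat x(S)=D\big(1-Q(S)\big)\,x(S), \tag{7}$$

read as zero when $Q(S)=0$.

**Lemma 8.** *A renewal repetition of a tight model is tight. For every $w\ge0$, some member of the original chain maximizes $\hat R_w$.*

*Proof.* Consider an infinite sequence of independent lists from the original model. Let $G_i$ be the set of products in the first $i$ lists. Let $e_k(U)$ be the expected revenue that rule $U$ collects during list $k+1$. Then $e_0(U)=R(U)$ and $\hat R(U)=\sum_{k\ge0}d_ke_k(U)$.

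For $H\notin U$, define the up-set $U/H=\{G:G\cup H\in U\}$. By independence, for $1\le i\le k$,

$$e_k(U)=\mathbb E\big[\mathbf 1\{G_i\notin U\}\,e_{k-i}(U/G_i)\big]. \tag{8}$$

Fix $t\in(0,1)$, and put

$$F(U)=\sum_{k\ge0}t^kd_ke_k(U),\qquad M=\max_UF(U)\in[0,\infty).$$

Substitute (3) and (8) into $F$ and reorder the nonnegative terms. This gives

$$F(U)=R(U)+\sum_{i\ge1}c_it^i\,\mathbb E\big[\mathbf 1\{G_i\notin U\}\,F(U/G_i)\big].$$

If $G_i\notin U$, then none of the first $i$ lists belongs to $U$. So $\Pr(G_i\notin U)\le(1-Q(U))^i$, and

$$F(U)\ \le\ R(U)+M\,C\big(t(1-Q(U))\big). \tag{9}$$

Since all $c_i\ge0$, the right side of (9) is a convex function of $x(U)$. By Lemma 4(d), its maximum over up-sets is attained at an assortment $S$. Therefore

$$M\le R(S)+M\,C\big(t(1-Q(S))\big).$$

Rearranging and using (7),

$$M\ \le\ R(S)\,D\big(t(1-Q(S))\big)\ \le\ \hat R(S).$$

Letting $t\uparrow1$ gives $\hat R(U)\le\max_S\hat R(S)$ for every $U$. This is tightness.

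For the second claim, let $Z=\max_S\hat R_w(S)\ge0$. If $Z=0$, take $S_0=\emptyset$. Otherwise let $S^*$ be a maximizer, so that $q^*=Q(S^*)>0$ and $R(S^*)>0$.

The function $\psi(q)=1-C(1-q)$ is nonnegative, nondecreasing and concave on $[0,1]$. By (7), $R_w(S)\le Z\psi(Q(S))$ for all $S$, with equality at $S^*$. Put $s=\psi'(q^*)\ge0$ and $w'=w+Zs$. Then for every $S$,

$$R_{w'}(S)\le Z\big(\psi(Q(S))-sQ(S)\big)\le Z\big(\psi(q^*)-sq^*\big)=R_{w'}(S^*). \tag{10}$$

So $S^*$ is optimal at $w'$ in the original model. Because $R(S^*)>0$ and $q^*>0$, the function $\Phi$ is positive at $0$ and on $[0,w')$. Hence $K\ge1$ and $w'\le v_1$.

It follows that some chain member $S_k$ with $k\ge1$ is optimal at $w'$. It has $Q(S_k)>0$ and gives equality throughout (10). Therefore $\hat R_w(S_k)=R_w(S_k)/\psi(Q(S_k))=Z$. ∎

### 4.3 Nested logit

We first check that nonincreasing quitting probabilities imply (3), a fact due to Kaluza [11]. Suppose $d_k=(1-h_k)d_{k-1}$ with $1\ge h_1\ge h_2\ge\dots\ge0$. Define $c_i$ recursively by the equations in (3). Then $c_1=d_1\ge0$, and by induction

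$$c_{k+1}=(1-h_{k+1})d_k-\sum_{i=1}^kc_id_{k+1-i}=\sum_{i=1}^kc_i\,d_{k-i}\,(h_{k+1-i}-h_{k+1})\ \ge\ 0 .$$

For $\gamma\in(0,1]$, take $h_k=\gamma/k$, which gives the Sibuya distribution [12]. Then $d_k=\prod_{i=1}^k(1-\gamma/i)$ and $D(z)=(1-z)^{\gamma-1}$. Formula (7) becomes

$$\hat x(S)=Q(S)^{\gamma-1}x(S). \tag{11}$$

A *nested logit model* is specified by a rooted tree whose leaves are the products, weights $\mu_0,\mu_1,\dots,\mu_n>0$, and parameters $\gamma_a\in(0,1]$ at the internal nodes other than the root $o$. For a leaf $j$, set $W_j(S)=\mu_j\mathbf 1\{j\in S\}$. For an internal node $a$, set

$$Y_a(S)=\sum_{a'\text{ child of }a}W_{a'}(S),\qquad W_a(S)=Y_a(S)^{\gamma_a}\quad(a\ne o).$$

The buyer purchases nothing with probability $\mu_0/(\mu_0+Y_o(S))$. Otherwise she walks down from the root, moving from $a$ to its child $a'$ with probability $W_{a'}(S)/Y_a(S)$, and buys the leaf she reaches.

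Let $\pi_a(j\mid S)$ be the probability that the walk from $a$ ends at $j$, taken to be zero if the subtree of $a$ contains no product of $S$. For $j$ in the subtree of a child $a'$ of $a$,

$$W_{a'}(S)\,\pi_{a'}(j\mid S)=Y_a(S)\,\pi_a(j\mid S). \tag{12}$$

**Lemma 9.** *Every model with these choice probabilities belongs to $\mathcal C$.*

*Proof.* For each node $a\ne o$, we construct a model in $\mathcal C$ on the leaves of its subtree with choice probabilities

$$x^a_j(S)=\frac{W_a(S)}{W_a(N)}\,\pi_a(j\mid S). \tag{13}$$

At a leaf $j$, use the fixed list $(j)$.

At an internal node $a\ne o$, first take the Markov composition of the children's models with $\rho=0$ and $\lambda_{a'}=W_{a'}(N)/Y_a(N)$. By (12), its choice probabilities are $q\,\pi_a(j\mid S)$, where $q=Y_a(S)/Y_a(N)$ is its sale probability. Now apply the repetition (11) with $\gamma=\gamma_a$. The choice probabilities become $q^{\gamma_a}\pi_a(j\mid S)$, which is (13).

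At the root, take the Markov composition of the children's models with

$$\lambda_a=\rho_{a'a}=\frac{W_a(N)}{\mu_0+Y_o(N)}\qquad\text{for all children }a,a'.$$

When $S$ is offered, each step sells $j$ with probability $Y_o(S)\pi_o(j\mid S)/(\mu_0+Y_o(N))$. It exits with probability $\mu_0/(\mu_0+Y_o(N))$. Otherwise the step is repeated. So $j$ is sold with probability $Y_o(S)\pi_o(j\mid S)/(\mu_0+Y_o(S))$, as required. ∎

### 4.4 Markov chains mixed with singletons

The optimality of assortments for these models is due to Ma [2]. The following proof also gives an algorithm.

**Lemma 10.** *Suppose the list is drawn from a Markov chain model with probability $\theta$, and is otherwise the singleton $(j)$ with probability $s_j$, where $\theta+\sum_js_j=1$. This model is tight and has a polynomial-time oracle.*

*Proof.* Let $R^{\rm M}$ denote revenue in the Markov chain model. Then

$$R(U)=\theta R^{\rm M}(U)+\sum_{j:\,\{j\}\in U}s_jr_j .$$

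For $A\subseteq N$, define $g(A)=\max\{R^{\rm M}(U):U\supseteq\langle A\rangle\}$.

*Computing $g$.* Modify the Markov chain so that it exits immediately after visiting any product of $A$. This does not change the revenue of any rule $U\supseteq\langle A\rangle$. By Lemma 7, we can compute an assortment that is optimal among all rules for the modified chain. Adding $A$ to that assortment loses nothing, since products of $A$ now appear only at the ends of lists. So $g(A)$ is attained by an efficiently computable assortment $T_A\supseteq A$.

*Supermodularity.* If $U\supseteq\langle A\rangle$ and $U'\supseteq\langle A'\rangle$, then $U\cup U'\supseteq\langle A\cup A'\rangle$ and $U\cap U'\supseteq\langle A\cap A'\rangle$. Lemma 4(b) therefore gives

$$g(A)+g(A')\le g(A\cup A')+g(A\cap A').$$

Hence $G(A)=\theta g(A)+\sum_{j\in A}s_jr_j$ is supermodular. A supermodular function can be maximized with polynomially many evaluations and arithmetic operations [13]. Let $A^*$ be a maximizer. For every up-set $U$,

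$$R(U)\le G\big(\{j:\{j\}\in U\}\big)\le G(A^*)\le R(T_{A^*}).$$

This proves tightness and finds an optimal assortment. For the oracle at $w$, use the prices $(r_j-w)^+$ and Lemma 4(c). ∎

**Completing the proof of Theorem 2.** Lemmas 4(a), 7, 8 and 10 show that the operations preserve tightness and that every model in $\mathcal C$ is tight. Lemma 9 places nested logit in $\mathcal C$, by a construction of polynomial size.

Compute the chains from the bottom of the construction upward. At each stage, Lemma 7, 8 or 10 gives a polynomial-time oracle that uses only that stage's parameters and the stored chains of its components. By Section 3.3, $O(n)$ calls to this oracle give the new chain. Each chain is computed once, so the total time is polynomial at any depth. ∎

## 5. Proof of Theorem 3

### 5.1 Lower bound

One buyer suffices, since the others may have empty lists.

Let $d=\lceil\log_2(n+1)\rceil$, and choose distinct nonzero elements $t_1,\dots,t_n\in\mathbb F_{2^d}$. Put $a_j=(t_j,t_j^3)$, viewed as a vector in $\mathbb F_2^{2d}$. These are the parity-check columns of a double-error-correcting BCH code.

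For $t\ne u$, the identity $t^3+u^3=(t+u)^3+tu(t+u)$ shows that $(t+u,\,t^3+u^3)$ determines $tu$, and hence $\{t,u\}$. So the sums of two distinct members of $\{0,a_1,\dots,a_n\}$ are distinct and nonzero. Consequently, any $s$ of the vectors $a_j$ span at least $1+s(s+1)/2$ vectors.

Set $r_j=2^j$. With probability $2^{-n}$ the list is empty. Otherwise there is a last product $J$, with $\Pr(J=j)=2^{-j}$. Independently draw a uniform linear functional $\xi:\mathbb F_2^{2d}\to\mathbb F_2$. The list consists of the products $i<J$ with $\xi(a_i)=0$, in increasing order, followed by $J$.

*Assortments.* Let $i\in S$, and suppose $S$ has $s$ members smaller than $i$. Product $i$ is sold only if $J\ge i$ and $\xi(a_h)=1$ for each of those $s$ members $h$. These two events are independent. The first has probability at most $2^{1-i}$. The second has probability at most the reciprocal of the size of the span of those vectors. Therefore

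$$R(S)\le\sum_{s\ge0}\frac{2}{1+s(s+1)/2}\le6,$$

and $\mathrm{OPT}_{\rm det}\le6$.

*A lottery.* Let $f(A)=\operatorname{rank}\{a_j:j\in A\}/(2d)$. On report $\ell$, sell each $j\in\ell$ with probability $f(j\mid H_j(\ell))$. These probabilities sum to $f(\ell)\le1$.

By submodularity of rank, a report $\ell'$ yields a product of $A$ with probability at most

$$\sum_{j\in A\cap\ell'}f\big(j\mid H_j(\ell')\cap A\big)=f(A\cap\ell')\le f(A).$$

A list with prefix $A$ yields one with probability exactly $f(A)$. So (1) holds for all lists.

Given $J=j$, we have $\xi(a_j)=1$ with probability $1/2$. In that case $a_j$ lies outside the span of the preceding vectors, and $j$ is sold with probability $1/(2d)$. The revenue is therefore at least $n/(4d)$, and the ratio is at least $n/(24d)$.

### 5.2 Upper bound

Put $\alpha=\sqrt n+16n/\ln n$.

**Lemma 11.** *Let $f:2^N\to[0,1]$ be nondecreasing and submodular. For every model and all $r\ge0$,*

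$$\mathbb E\sum_{j\in\ell}r_j\,f(j\mid H_j(\ell))\ \le\ \alpha\max_SR(S).$$

*Proof.* Let $Z=\max_SR(S)$. For $\delta\in(0,1]$, put

$$m_j(\delta)=r_j\Pr\big(j\in\ell,\ f(j\mid H_j(\ell))\ge\delta\big).$$

The left side of the lemma is $\int_0^1\sum_jm_j(\delta)\,d\delta$. Also $m_j(\delta)\le R(\{j\})\le Z$.

Fix $\delta$, and let $\varepsilon=n^{-\delta/4}$. Call a set $A\subseteq N$ *sparse* if $|H\cap A|\le\varepsilon|A|$ whenever $j\in A$, $H\subseteq N$ and $f(j\mid H)\ge\delta$.

*Every set of at least $\sqrt n$ products has a sparse subset of size at least $1/\varepsilon$.* If $A$ is not sparse, take a violating pair $(j,H)$ and replace $A$ by $A'=H\cap A$. Then $|A'|>\varepsilon|A|$, and

$$f(A)-f(A')\ge f(j\mid A')\ge f(j\mid H)\ge\delta .$$

So there are at most $1/\delta$ replacements. The final set is sparse and has size at least $\varepsilon^{1/\delta}\sqrt n=n^{1/4}\ge1/\varepsilon$.

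*Sparse sets contribute little.* Let $A$ be sparse with $|A|\ge1/\varepsilon$. Form $S$ by including each member of $A$ independently with probability $p=1/(2\varepsilon|A|)\le1/2$.

Suppose $j\in A\cap\ell$ and $f(j\mid H_j(\ell))\ge\delta$. By a union bound over $H_j(\ell)\cap A$, the list $\ell$ buys $j$ from $S$ with probability at least $p(1-p\varepsilon|A|)=p/2$. Hence $Z\ge\mathbb E\,R(S)\ge\frac p2\sum_{j\in A}m_j(\delta)$, that is,

$$\sum_{j\in A}m_j(\delta)\le4\varepsilon|A|Z .$$

Remove such sparse sets from $N$ until fewer than $\sqrt n$ products remain. This gives $\sum_jm_j(\delta)\le(\sqrt n+4n^{1-\delta/4})Z$. Integrating over $\delta$ proves the lemma. ∎

We pass to many buyers by the standard threshold argument from prophet inequalities and sequential posted pricing [14, 15]. Let $\Psi_i(w)=\max_SR_{i,w}(S)\ge0$. By continuity, there is a $w\ge0$ with $\sum_i\Psi_i(w)=bw$.

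A BIC mechanism makes at most $b$ sales, and $r_j\le w+(r_j-w)^+$. Apply Lemmas 5 and 11 with the prices $(r_j-w)^+$, followed by Lemma 4(c). This gives

$$\mathrm{OPT}_{\rm BIC}\le bw+\alpha\sum_i\Psi_i(w)=(1+\alpha)\,bw .$$

Now visit the buyers in a fixed order. While a unit remains, offer buyer $i$ an assortment attaining $\Psi_i(w)$. This mechanism is deterministic and DSIC.

Let $\sigma$ be the probability that all $b$ units are sold. Each buyer receives her offer with probability at least $1-\sigma$, independently of her own list. Splitting each payment as $w+(r_j-w)$, we obtain

$$\mathrm{OPT}_{\rm det}\ \ge\ \sigma\,bw+(1-\sigma)\sum_i\Psi_i(w)=bw .$$

The ratio is therefore at most $1+\alpha$. ∎

## 6. Scope

As in [1], feasibility depends only on the set of winners, so product-specific inventories are not covered. Tightness characterizes when deterministic DSIC auctions attain (2) for all prices. We do not claim that it is necessary for $\mathrm{OPT}_{\rm det}=\mathrm{OPT}_{\rm BIC}$.

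The restrictions on nested logit cannot simply be dropped from the algorithmic result. With dissimilarity parameters above one, or with no-purchase options inside nests, even single-buyer assortment optimization is NP-hard [3].
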